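\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage{fullpage}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bt}{\mathbf{t}}

\title{Strings of congruent primes from an orthogonal sieve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\epsilon > 0$ and $(q,a) = 1$. Freiberg proved that infinitely often two consecutive primes $p_r, p_{r+1}$ both lie in the class $a \bmod q$ and differ by less than $\epsilon\log p_r$. We give a short proof of this from the Bombieri--Vinogradov theorem, and obtain bounded gaps and strings of any length at no extra cost. We use a variant of the Maynard--Tao weights whose terms are exactly orthogonal, so that the two sieve sums can be compared term by term without evaluating either.
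\end{abstract}

\maketitle

\section{Introduction}\label{S1}

Let $p_1 < p_2 < \cdots$ be the primes, and fix $\epsilon > 0$ and a reduced class $a \bmod q$. In 2000, Shiu \cite{S2000} showed that this class contains arbitrarily long strings of consecutive primes. A few years later, Goldston, Pintz and Y{\i}ld{\i}r{\i}m \cite{GPY2009} showed that $p_{r+1} - p_r < \epsilon\log p_r$ infinitely often. Freiberg \cite{F2011} then proved that infinitely many of these small gaps have $p_r \equiv p_{r+1} \equiv a \bmod q$. His proof runs the sieve of \cite{GPY2009} with a growing modulus modelled on Shiu's, which calls for a treatment of exceptional zeros and for estimates on smooth numbers.

The simplest earlier proof that we know is that of Banks, Freiberg and Turnage-Butterbaugh \cite[Corollary 3]{BFT2015}, who deduce a stronger result from the Maynard--Tao theorem \cite{M2015} by the Chinese remainder theorem. The deduction is short, but the work then lies in the Maynard--Tao theorem. To prove it, one first finds asymptotic formulae for two sieve sums. This is done either by changing variables, bounding off-diagonal terms and applying a mean value theorem for multiplicative functions \cite[\S\S5--6]{M2015}, or by Fourier analysis \cite[\S4]{P2014}. One then bounds a ratio of multiple integrals by a concentration argument \cite[\S7]{M2015}.

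We will avoid these steps by changing the weights. Maynard's weights for the forms $Qn + h_1, \ldots, Qn + h_k$ are built, up to normalization, from the mean-zero functions $1/p - \one_{p \mid Qn + h_i}$. Each of these spreads its positive part over all the other classes modulo $p$, so they interfere with one another. We give each form its own block of classes instead. The terms of the weight become exactly orthogonal, and their correlations along the primes have non-negative main terms, any of which may be discarded. An elementary inequality then compares the two sums term by term, and the variational problem is replaced by a pointwise inequality that follows from convexity.

The framework is still that of \cite{GPY2009} and \cite{M2015}, and we make the primes consecutive as in \cite{BFT2015}; further debts are recorded in Section \ref{S7}. Apart from elementary estimates such as Mertens', we quote only the Bombieri--Vinogradov theorem. The result is the one in \cite{BFT2015}, and its last sentence is \cite[Theorem 1.1]{F2011}.

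\begin{Thm}\label{T1.1}
For each integer $m \ge 1$ there is a constant $C_m$ such that, whenever $q \ge 3$ and $(q,a) = 1$, infinitely many $r$ satisfy
\begin{equation}\label{1.1}
p_r \equiv p_{r+1} \equiv \cdots \equiv p_{r+m} \equiv a \bmod q \quad \text{and} \quad p_{r+m} - p_r \le C_m q.
\end{equation}
In particular, for every $\epsilon > 0$, infinitely many $r$ satisfy $p_r \equiv p_{r+1} \equiv a \bmod q$ and $p_{r+1} - p_r < \epsilon\log p_r$.
\end{Thm}

\section{Preliminaries}\label{S2}

Here we define the weight and state two propositions, whose proofs occupy Sections \ref{S4} and \ref{S5}. Let $\vartheta(n) := \log n$ for prime $n$ and $\vartheta(n) := 0$ for other $n$, and put
\[
\Delta(x,D) := \max_{u \le x} \max_{(c,D) = 1}
\Bigg| \sum_{\substack{n \le u \\ n \equiv c \bmod D}} \vartheta(n) - \frac{u}{\phi(D)} \Bigg|.
\]
For the following standard result, see \cite[Chapter 28]{D2000}.

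\begin{Lem}[Bombieri--Vinogradov theorem]\label{L2.1}
For fixed $\theta < 1/2$ and $C > 0$, we have $\sum_{D \le x^{\theta}} \Delta(x,D) \ll x(\log x)^{-C}$.
\end{Lem}

Fix positive integers $k$, $Q$ and $h_1 < \cdots < h_k$ such that
\begin{align}
& (Q, h_1 \cdots h_k) = 1, \label{2.1} \\
& \text{every prime $p \le 4k$, and every prime factor of $\textstyle\prod_{i<j}(h_j - h_i)$, divides $Q$.} \label{2.2}
\end{align}
Fix also a \emph{cutoff}, by which we mean a function $F : [0,\infty)^k \to [0,1]$ that is non-increasing in each variable, equals $1$ at the origin, and vanishes when $t_1 + \cdots + t_k > 1$. We say that $F$ has \emph{gain} $M$ if, at every point $\bt$,
\begin{equation}\label{2.3}
\sum_{j=1}^k F_j(\bt) \ge M F(\bt), \quad \text{where} \quad
F_j(\bt) := \int_0^{\infty} F(t_1, \ldots, t_{j-1}, u, t_{j+1}, \ldots, t_k)\,du.
\end{equation}
The parameter $N$ tends to infinity, and implied constants may depend on anything that has been fixed. We set
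\[
R := N^{1/5}, \qquad P := \prod_{p \le R,\ p \nmid Q} p.
\]

For $p \mid P$, let $c_{p,i}$ be the class of $n \bmod p$ for which $p \mid Qn + h_i$. These $k$ classes are distinct by \eqref{2.2}. We may therefore choose \emph{disjoint} sets $B_{p,1}, \ldots, B_{p,k}$ of classes modulo $p$, each of size $b_p := \lfloor p/k \rfloor$, with $c_{p,i} \in B_{p,i}$. Define
\begin{equation}\label{2.4}
X_{p,i}(n) := \frac{1}{b_p}\one_{n \bmod p \,\in\, B_{p,i}} - \one_{p \mid Qn + h_i}.
\end{equation}
The symbol $\bd$ will denote a $k$-tuple of positive integers whose product $d := d_1 \cdots d_k$ divides $P$, and likewise for $\be$ and $e$. Our weight is $f(n)^2$, where
\begin{equation}\label{2.5}
f := \sum_{\bd} F(\bt_{\bd}) X_{\bd}, \qquad
X_{\bd} := \prod_{i=1}^k \prod_{p \mid d_i} X_{p,i}, \qquad
\bt_{\bd} := \Big( \frac{\log d_1}{\log R}, \ldots, \frac{\log d_k}{\log R} \Big).
\end{equation}
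Only tuples with $d \le R$ contribute to $f$.

\begin{Prop}\label{P2.2}
Assume \eqref{2.1} and \eqref{2.2}, and let $F$ be a cutoff with gain $M > 0$. Then $\sum_{N < n \le 2N} f(n)^2 \ge (1 + o(1))N$, and
\[
\sum_{N < n \le 2N} \sum_{j=1}^k \vartheta(Qn + h_j) f(n)^2 \ge
\Big( \frac{M}{10} + o(1) \Big) (\log N) \sum_{N < n \le 2N} f(n)^2.
\]
\end{Prop}

\begin{Prop}\label{P2.3}
For every $M > 0$ there is, for some $k$, a cutoff with gain $M$.
\end{Prop}

\section{Proof of Theorem 1.1}\label{S3}

Take $k$ and $F$ from Proposition \ref{P2.3} with $M = 10(m+1)$, and put $L := (4k)!\,q$. Following \cite{BFT2015}, we first make the unwanted integers composite. Choose distinct primes $\ell_t > kL$, one for each integer $t \in [1,kL]$ with $L \nmid t$. By the Chinese remainder theorem there is a positive integer $h$ with
\[
h \equiv a \bmod q, \qquad (h,L) = 1, \qquad h \equiv -t \bmod \ell_t \quad \text{for each such $t$.}
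\]
Let $Q := L\prod_t \ell_t$, and let $h_i := h + iL$ for $1 \le i \le k$. Then \eqref{2.2} holds by the choice of $L$. So does \eqref{2.1}, because $(h_i,L) = 1$ and $h_i \equiv iL - t \bmod \ell_t$ with $0 < |iL - t| < \ell_t$. For $n \ge 1$ and $t$ as above, $Qn + h + t$ is a proper multiple of $\ell_t$. Hence every prime in
\[
I_n := (Qn + h,\ Qn + h + kL]
\]
is one of the numbers $Qn + h_i$, and so is congruent to $a \bmod q$.

By Proposition \ref{P2.2},
\begin{equation}\label{3.1}
\mathscr{L} := \sum_{N < n \le 2N} \Bigg( \sum_{j=1}^k \vartheta(Qn + h_j) - m\log 3QN \Bigg) f(n)^2 \ge (1 + o(1)) N\log N.
\end{equation}
Thus for each large $N$ the bracket is positive for some $n \in (N,2N]$. As $Qn + h_j \le 3QN$, the interval $I_n$ then contains at least $m + 1$ primes. The first $m + 1$ of them satisfy \eqref{1.1} with $C_m := k\,(4k)!$. For the last assertion of the theorem, take $m = 1$ and note that $C_1 q < \epsilon\log p_r$ once $r$ is large. \qed

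\section{Proof of Proposition 2.2}\label{S4}

For a function $g$ of period $P$, write $\E g$ for its mean over all $n \bmod P$, and $\E_j g$ for its mean over those $n \bmod P$ with $(Qn + h_j, P) = 1$. Under either mean, the residues of $n$ modulo the different primes $p \mid P$ are independent. Under $\E_j$, the residue modulo $p$ is uniform on the $p - 1$ classes other than $c_{p,j}$.

\subsection{Auxiliary lemmas}

The first lemma is a routine passage from sums over $n$ to these means.

\begin{Lem}\label{L4.1}
For $1 \le j \le k$ we have
\[
\frac{1}{N}\sum_{N < n \le 2N} f(n)^2 = \E f^2 + o(1), \qquad
\frac{1}{N}\sum_{N < n \le 2N} \vartheta(Qn + h_j) f(n)^2 = \frac{Q}{\phi(Q)}\E_j f^2 + o(1).
\]
\end{Lem}

\begin{proof}
The function $f^2$ is a combination, with coefficients in $[0,1]$, of the products $g = X_{\bd}X_{\be}$ with $d, e \le R$. Such a product has period $D = [d,e] \le R^2$. Since $|X_{p,i}| \le 1$ and $\sum_{c \bmod p} |X_{p,i}(c)| \le 2$, the Chinese remainder theorem gives
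\begin{equation}\label{4.1}
\sum_{c \bmod D} |g(c)| \le 2^{\omega(D)},
\end{equation}
where $\omega(D)$ is the number of primes dividing $D$. Each $D$ comes from at most $(k+1)^{2\omega(D)}$ pairs $\bd, \be$. Put $K := 2(k+1)^2$, and recall that for fixed $\kappa > 0$ Mertens' estimate gives
\begin{equation}\label{4.2}
\sum_{D \mid P} \frac{\kappa^{\omega(D)}}{D} \le \prod_{p \le R}\Big( 1 + \frac{\kappa}{p} \Big) \ll (\log N)^{\kappa}.
\end{equation}
In the rest of this proof, $D$ runs over the divisors of $P$ up to $R^2$.

Each class $c \bmod D$ contains $N/D + O(1)$ integers $n \in (N,2N]$. Multiplying by $g(c)$ and summing, we find that $\sum_n f(n)^2$ differs from $N\,\E f^2$ by $\ll \sum_D K^{\omega(D)} \ll R^2(\log N)^K = o(N)$.

The sum of $\vartheta(Qn + h_j)$ over the same integers $n$ is zero unless $(Qc + h_j, D) = 1$. For the $\phi(D)$ classes $c$ with this property, \eqref{2.1} shows that it is
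\[
\frac{QN}{\phi(Q)\phi(D)} + O(\Delta(3QN,QD)).
\]
So $\sum_n \vartheta(Qn + h_j)f(n)^2$ differs from $(QN/\phi(Q))\,\E_j f^2$ by
\[
\ll \sum_D K^{\omega(D)}\Delta(3QN,QD) \ll
\Bigg( N\log N\sum_D \frac{K^{2\omega(D)}}{D} \Bigg)^{1/2} \Bigg( \sum_D \Delta(3QN,QD) \Bigg)^{1/2},
\]
by Cauchy's inequality and the trivial bound $\Delta(3QN,QD) \ll N(\log N)/D$. Since $QD \le QN^{2/5}$, this is $o(N)$ by \eqref{4.2} and Lemma \ref{L2.1}.
\end{proof}

The second lemma is a weighted form of a classical inequality from Selberg's sieve (compare \cite{LR1965}).

\begin{Lem}\label{L4.2}
Let $0 \le \alpha(p) \le 1$ for each prime $p$, and put $\alpha(n) := \prod_{p \mid n}\alpha(p)$. If $G : [1,\infty) \to [0,\infty)$ is non-increasing and vanishes on $(R,\infty)$, then
\[
\sum_{v \text{ squarefree}} \frac{\alpha(v)}{\phi(v)}G(v) \ge
\prod_{p \le R}\Big( 1 - \frac{1 - \alpha(p)}{p} \Big) \int_1^{\infty} G(x)\,\frac{dx}{x}.
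\]
\end{Lem}

\begin{proof}
Let $\beta$ be completely multiplicative with $\beta(p) = 1 - \alpha(p)$. Then $\sum_{uw = n}\alpha(u)\beta(w) = 1$ for all $n$, since at $n = p^{\nu}$ this sum is $\beta(p)^{\nu} + (1 - \beta(p))\sum_{0 \le i < \nu}\beta(p)^i = 1$. As $G$ is non-increasing,
\[
\int_1^{\infty} G(x)\,\frac{dx}{x} \le \sum_n \frac{G(n)}{n} = \sum_{u,w \le R}\frac{\alpha(u)\beta(w)}{uw}G(uw) \le
\prod_{p \le R}\Big( 1 - \frac{\beta(p)}{p} \Big)^{-1} \sum_u \frac{\alpha(u)}{u}G(u).
\]
Now group the integers $u$ according to $v = \prod_{p \mid u} p$. Within a group we have $\alpha(u) = \alpha(v)$, $G(u) \le G(v)$ and $\sum 1/u = 1/\phi(v)$.
\end{proof}

\subsection{The proof of Proposition 2.2}

Put $\gamma(p) := 1 - 1/b_p$, and $\gamma(d) := \prod_{p \mid d}\gamma(p)$ for $d \mid P$. The function $X_{p,i}$ equals $-\gamma(p)$ on the class $c_{p,i}$, equals $1/b_p$ on the other $b_p - 1$ classes of $B_{p,i}$, and vanishes elsewhere. Its values therefore sum to $0$, and their squares sum to $\gamma(p)^2 + \gamma(p)/b_p = \gamma(p)$. As the blocks are disjoint, we have
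\begin{equation}\label{4.3}
\E X_{p,i} = 0, \qquad \E X_{p,i}^2 = \frac{\gamma(p)}{p}, \qquad X_{p,i}X_{p,i'} = 0 \quad (i \ne i').
\end{equation}
By independence the functions $X_{\bd}$ are orthogonal, and
\begin{equation}\label{4.4}
\E f^2 = \sum_{\bd} \frac{\gamma(d)}{d}F(\bt_{\bd})^2 \ge 1,
\end{equation}
the inequality coming from $\bd = (1, \ldots, 1)$.

Passing from $\E$ to $\E_j$ deletes the class $c_{p,j}$, on which $X_{p,j} = -\gamma(p)$ and every other $X_{p,i}$ vanishes. Hence
\begin{equation}\label{4.5}
\E_j X_{p,j} = \frac{\gamma(p)}{p - 1}, \qquad \text{while} \quad
\E_j X_{p,i} = 0, \quad \E_j X_{p,i}^2 = \frac{\gamma(p)}{p - 1} \quad (i \ne j).
\end{equation}
Now $\E_j(X_{\bd}X_{\be})$ is a product of factors $\E_j X_{p,i}$ and $\E_j(X_{p,i}X_{p,i'})$, and by \eqref{4.3} and \eqref{4.5} none of these is negative. We may thus discard any terms we please from the expansion of $\E_j f^2$. For each $\bd$, we keep only those $\be$ that arise from $\bd$ on replacing $d_j$ by a divisor $v$ of $P/d$. For such a pair, a prime dividing $d_jv$ contributes $\E_j X_{p,j}$, and a prime dividing $d_i$ with $i \ne j$ contributes $\E_j X_{p,i}^2$. Both equal $\gamma(p)/(p-1)$, so
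\begin{equation}\label{4.6}
\E_j f^2 \ge \sum_{\bd} \frac{\gamma(d)}{\phi(d)}F(\bt_{\bd}) \sum_{v \mid P/d} \frac{\gamma(v)}{\phi(v)}G_{\bd,j}(v),
\end{equation}
where $G_{\bd,j}(x)$ is the value of $F$ at the point obtained from $\bt_{\bd}$ by changing its $j$th coordinate to $\log x/\log R$.

Apply Lemma \ref{L4.2} to the inner sum, with $\alpha(p) = \gamma(p)$ for $p \mid P/d$ and $\alpha(p) = 0$ otherwise. The integral in the lemma is $F_j(\bt_{\bd})\log R$. By \eqref{2.2} and the bound $b_p \ge p/(2k)$, the product is at least
\[
\prod_{p \mid Qd}\Big( 1 - \frac{1}{p} \Big)\prod_{p \mid P}\Big( 1 - \frac{1}{pb_p} \Big) \ge
\frac{\phi(Q)}{Q}\,\frac{\phi(d)}{d}\Bigg( 1 - \sum_{p > 4k}\frac{2k}{p^2} \Bigg) \ge
\frac{\phi(Q)}{2Q}\,\frac{\phi(d)}{d}.
\]
The factor $\phi(d)/d$ turns the coefficient $\gamma(d)/\phi(d)$ of \eqref{4.6} into exactly the coefficient $\gamma(d)/d$ of \eqref{4.4}. Summing over $j$ and using \eqref{2.3} at each point $\bt_{\bd}$, we obtain
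\[
\frac{Q}{\phi(Q)}\sum_{j=1}^k \E_j f^2 \ge
\frac{\log R}{2}\sum_{\bd}\frac{\gamma(d)}{d}F(\bt_{\bd})\sum_{j=1}^k F_j(\bt_{\bd}) \ge
\frac{M\log N}{10}\,\E f^2.
\]
Since $\E f^2 \ge 1$, both assertions of the proposition follow from Lemma \ref{L4.1}. \qed

\section{Proof of Proposition 2.3}\label{S5}

Choose an integer $A \ge e^M$, let $k := A^A$, and define a cutoff by
\[
F(\bt) := \prod_{i=1}^k \frac{1}{1 + Akt_i} \quad \text{if } t_1 + \cdots + t_k \le 1, \qquad F(\bt) := 0 \quad \text{otherwise.}
\]
We need only check \eqref{2.3} when $t_1 + \cdots + t_k \le 1$. Put
\[
x_j := 1 + Akt_j \ge 1, \qquad s := Ak(1 - t_1 - \cdots - t_k) \ge 0,
\]
so that $x_1 + \cdots + x_k = Ak + k - s$. Then
\[
\frac{F_j(\bt)}{F(\bt)} = x_j\int_0^{t_j + s/(Ak)}\frac{du}{1 + Aku} = \frac{x_j\log(x_j + s)}{Ak}.
\]
As $\log A \ge M$, it is enough to show that
\[
\frac{1}{k}\sum_{j=1}^k x_j\log(x_j + s) \ge A\log A.
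\]
If $s \ge k$, every summand is at least $\log k = A\log A$. If $s < k$, the mean of the $x_j$ exceeds $A$, and Jensen's inequality gives the claim because $x\log x$ is convex and increasing for $x \ge 1$. \qed

\section{A lower bound}\label{S6}

The proof of Theorem \ref{T1.1} is now complete. We add that the fourth moment argument of \cite[\S6]{F2011} carries over to our weight, and gives
\begin{equation}\label{6.1}
|\{r : p_{r+m} \le Y \text{ and \eqref{1.1} holds}\}| \gg \frac{Y}{(\log Y)^{B}}
\end{equation}
for large $Y$, where $B := 2(k+1)^4$ depends only on $m$. This contains the lower bound \cite[(6.1)]{F2011}. When gaps up to $\epsilon\log Y$ are allowed, Maynard \cite[Theorem 3.3]{M2016} has obtained the right order of magnitude by a longer argument.

Keep the notation of Section \ref{S3}, with $N := Y/(3Q)$. A product of four functions $X_{\bd}$ with $d \le R$ has period $D \le R^4 < N$, where $D$ is the least common multiple of the four numbers $d$, and it satisfies \eqref{4.1}. Each $D$ occurs at most $(k+1)^{4\omega(D)}$ times, so \eqref{4.2} gives
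\[
\sum_{N < n \le 2N} f(n)^4 \le \sum_{D \mid P} B^{\omega(D)}\,\frac{2N}{D} \ll N(\log N)^B.
\]
Let $\mathscr{N}$ be the set of $n \in (N,2N]$ for which $I_n$ contains more than $m$ primes. By \eqref{3.1} and Cauchy's inequality,
\[
N \ll \frac{\mathscr{L}}{k\log 3QN} \le \sum_{n \in \mathscr{N}} f(n)^2 \ll |\mathscr{N}|^{1/2}\big( N(\log N)^B \big)^{1/2}.
\]
The intervals $I_n$ lie below $Y$, and are disjoint because $Q > kL$. This proves \eqref{6.1}.

\section{Concluding remarks}\label{S7}

The use of a sum such as $\mathscr{L}$ comes from \cite{GPY2009}. Weights indexed by tuples, with a cutoff supported on a simplex, are due to Maynard and Tao, and truncated products of functions $1/(1 + ct_i)$ appear in \cite[\S7]{M2015}. Expanding a weight in products of mean-zero local functions is a way of writing Selberg's diagonalization. We understand that weights of this general shape also underlie the recent work \cite{O2026} on long gaps. Condition \eqref{2.3} is the familiar Collatz--Wielandt test for the largest eigenvalue of a positive operator. The operator $F \mapsto \sum_j F_j$ is studied in \cite{P2014}, where pointwise inequalities serve to bound this eigenvalue from above. We have not found elsewhere the disjoint blocks in \eqref{2.4}, the resulting term-by-term comparison of \eqref{4.6} with \eqref{4.4}, or the pointwise lower bound of Section \ref{S5}.

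The price of the simplification is the size of the constants, which plays no part in Theorem \ref{T1.1}. Our $k$ is doubly exponential in $m$, whereas $k \ll m^2e^{4m}$ suffices in \cite{M2015}. As in that paper, the exponent $1/2$ in Lemma \ref{L2.1} is unimportant: any positive exponent would do, with a smaller $R$ and a larger $M$.

\end{document}
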